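# The complete Crouzeix inequality from one estimate for the Cauchy integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Åhag, Czyż and Virtanen on the complete Crouzeix inequality. The proof works for matrices of every order. It rests on one estimate: on a convex curve carrying its equilibrium measure, the Cauchy integral does not increase the $L^2$ norm of a Hermitian matrix function. No Faber polynomials, extremal functions, iteration, or boundary regularity of conformal maps are needed.

## 1. Introduction

Let $W(A)=\{x^*Ax:\|x\|=1\}$ be the numerical range of $A\in M_n(\mathbb C)$. It is compact and convex, and it contains the spectrum. For a matrix function $F=(f_{ij})$ put $F(A)=(f_{ij}(A))$. The complete Crouzeix inequality is

$$
\|F(A)\|\le 2\max_{z\in W(A)}\|F(z)\|. \tag{1}
$$

**Theorem A** (Åhag–Czyż–Virtanen [1, Theorem 1.1]). *If $n\le3$, then (1) holds for every matrix polynomial $F$, so $W(A)$ is a complete $2$-spectral set for $A$. For any $n$, if (1) fails for $A$, then it fails for an $s\times r$ matrix polynomial with $r,s\ge2$ and $r+s\le n$.*

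We prove the following stronger statement, first obtained by OpenAI [11, 12].

**Theorem B.** *Inequality (1) holds for every $n$, every $A\in M_n(\mathbb C)$, and every matrix function $F$ holomorphic near $W(A)$.*

Theorem B implies all of Theorem A: the first assertion is a special case, and the hypothesis of the second never occurs.

### Previous results and proofs

Crouzeix conjectured the scalar case of (1) in [3] and proved (1) with constant $11.08$ in [4]. Crouzeix and Palencia [5] lowered the constant to $1+\sqrt2$. The case $n=2$ is in [2]. Jin [8] and Lorist and Schwenninger [10] proved the scalar conjecture. Beyond these cases there are three main arguments.

* **Åhag, Czyż and Virtanen** [1] bound rows and columns using positive kernels on the ball and square functions. They reduce to that case using quotient operator algebras and a variational lemma of Hartz and McCarthy [7].
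* **Looi** [9] gives a much shorter proof for $n\le3$ with the same two stages. He bounds columns by an iteration over products of columns, related to [10]. He then takes an extremal function by Montel's theorem, applies a Möbius variation, and counts dimensions.
* **OpenAI's direct proof** [12] covers all $n$. It constructs analytic convex neighbourhoods and continues their exterior conformal maps across the boundary. It then expands a Grunsky-type kernel in two variables, derives two-sided estimates for Faber series, and applies them to a pair of singular vectors by duality between weighted coefficient norms.

The companion paper [11] constructs an optimal similarity. Putinar and Tsikalas [13] extend the method of [12] to other domains; for convex domains they use its Faber estimates.

### What is new

The contribution is the proof. From [12] we take the equilibrium measure, the use of a singular pair with both products $FG$ and $GF$, and the Hilbert–Schmidt comparison of blocks. The simplifications are as follows.

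1. We test each Hermitian diagonal block against its own Cauchy integral. The only estimate needed is then Lemma 2, which follows from one difference-quotient formula and Jensen's inequality. Expanded in Faber polynomials, it would be the upper bound in [12, Proposition 2.2], but we never expand. This removes the Faber basis, the two-variable expansion and its convergence, the lower coefficient bound, and the weighted duality.
2. We integrate over a level curve of the exterior Riemann map of $W(A)$ itself. A classical application of Schwarz's lemma (Lemma 1) then replaces the construction of analytic neighbourhoods, Carathéodory's theorem, and the reflection argument in [12, Section 4 and Appendix A].

Both stages of [1] and [9] disappear: there is no column estimate and no reduction to columns. Sections 2–4 contain the whole proof.

Section 5 is an optional complement. The size bound $r+s\le n$ in Theorem A remains meaningful for constants smaller than $2$, and we give it a new algebraic proof.

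**Notation.** For matrices, $\|Z\|$ is the operator norm, $\langle Z,Z'\rangle=\operatorname{tr}(Z'^*Z)$, and $|Z|=\langle Z,Z\rangle^{1/2}$.

## 2. The contour

Write $W=W(A)$. If $W$ is a point, then $A$ is scalar and (1) is trivial. Otherwise the Riemann mapping theorem gives a conformal bijection

$$
h:\{|\lambda|>1\}\to\mathbb C\setminus W
$$

with a simple pole at $\infty$. Since $h$ is a homeomorphism, all cluster values of $h(\lambda)$ as $|\lambda|\to1$ lie in $W$.

The next lemma is the classical fact that the level curves of $h$ are convex.

**Lemma 1.** *Let $|\lambda|>1$. If $z\in W$, or if $z=h(\eta)$ with $1<|\eta|\le|\lambda|$, then*

$$
\operatorname{Re}\frac{h(\lambda)-z}{\lambda h'(\lambda)}\ge0 .
$$

*Proof.* Let $z\in W$ and $t\ge0$. By convexity, $\zeta\mapsto\zeta+t(\zeta-z)$ maps $\mathbb C\setminus W$ into itself. Hence

$$
g_t(\lambda)=h^{-1}\bigl(h(\lambda)+t(h(\lambda)-z)\bigr)
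$$

maps $\{|\lambda|>1\}$ into itself and fixes $\infty$. Schwarz's lemma gives $|g_t(\lambda)|\ge|\lambda|=|g_0(\lambda)|$. Differentiating $\log|g_t(\lambda)|$ at $t=0$ proves the first case.

Now fix $c$ with $|c|>1$. The function

$$
\eta\longmapsto\frac{h(c\eta)-h(\eta)}{c\eta\,h'(c\eta)}
$$

is holomorphic for $|\eta|>1$, including at $\infty$. By the first case, its real part has nonnegative lower limit as $|\eta|\to1$. The minimum principle shows that its real part is nonnegative everywhere. This covers $|\eta|<|\lambda|$, and continuity covers $|\eta|=|\lambda|$. ∎

Fix $\rho>1$ and let $\Gamma=h(\{|\lambda|=\rho\})$. This is an analytic Jordan curve surrounding $W$, which we orient positively. The region it bounds shrinks to $W$ as $\rho\to1$. Let $\omega$ be the image under $h$ of normalized arclength on $|\lambda|=\rho$, and put

$$
\|f\|_2^2=\int_\Gamma|f|^2\,d\omega .
$$

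Define a holomorphic function $q$ on $\mathbb C\setminus W$ by $q(h(\lambda))=\lambda h'(\lambda)$. Then $q(\zeta)/\zeta\to1$ at $\infty$, and on $\Gamma$ we have

$$
\frac{d\zeta}{2\pi i}=q(\zeta)\,d\omega(\zeta).
$$

Thus $q$ is an outward normal to $\Gamma$, and Lemma 1 gives

$$
\operatorname{Re}\bigl(\overline{q(\zeta)}\,(\zeta-z)\bigr)\ge0
\qquad(\zeta\in\Gamma,\ z\in W\cup\Gamma). \tag{2}
$$

Call a matrix function *interior* if it is holomorphic on and inside $\Gamma$. Call it *exterior* if it is holomorphic on and outside $\Gamma$, including at $\infty$. The mean value property of $u\circ h$ gives

$$
\int_\Gamma u\,d\omega=u(\infty)\qquad\text{for exterior }u. \tag{3}
$$

## 3. The Cauchy integral of a Hermitian function

**Lemma 2.** *Let $P$ be a real-analytic function on $\Gamma$ whose values are Hermitian matrices. Then $P=G-u$, where $G$ is interior, $u$ is exterior, $u(\infty)=0$, and*

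$$
\|G\|_2\le\|P\|_2 .
$$

*Proof.* Extend $P$ holomorphically to a neighbourhood of $\Gamma$, and define there the holomorphic function

$$
u(z)=\int_\Gamma\frac{P(\zeta)-P(z)}{\zeta-z}\,q(\zeta)\,d\omega(\zeta). \tag{4}
$$

The Cauchy integral $\frac1{2\pi i}\int_\Gamma\frac{P(\zeta)}{\zeta-z}\,d\zeta$ equals $u(z)$ just outside $\Gamma$ and $P(z)+u(z)$ just inside. So $u$ extends to an exterior function vanishing at $\infty$, and $G=P+u$ extends to an interior function.

Consider the classical Neumann–Poincaré operator

$$
(KP)(z)=\int_\Gamma P(\zeta)\;2\operatorname{Re}\frac{q(\zeta)}{\zeta-z}\,d\omega(\zeta)
=\frac1\pi\int_\Gamma P(\zeta)\,d\arg(\zeta-z),\qquad z\in\Gamma .
$$

By (2), its kernel is nonnegative and $\Gamma$ lies on one side of its tangent at $z$. Hence $\arg(\zeta-z)$ increases by exactly $\pi$ as $\zeta$ runs from $z$ back to $z$. So $(KP)(z)$ is an average of $P$ with respect to a probability measure. Adding (4) to its adjoint therefore gives

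$$
KP=P+u+u^*\qquad\text{on }\Gamma. \tag{5}
$$

By (3) and (5), $\int KP\,d\omega=\int P\,d\omega$. This holds for every real-analytic Hermitian function, in particular for the scalar function $|P|^2$. By Jensen's inequality,

$$
\|KP\|_2^2\le\int K(|P|^2)\,d\omega=\|P\|_2^2 .
$$

Finally, $\int\operatorname{tr}(u^2)\,d\omega=0$ by (3). Expanding (5) gives

$$
\|KP\|_2^2=\|P\|_2^2+4\operatorname{Re}\int\operatorname{tr}(Pu)\,d\omega+2\|u\|_2^2
=2\|G\|_2^2-\|P\|_2^2 .
$$

The last two displays prove the lemma. ∎

## 4. Proof of Theorems A and B

Padding with zeros, assume that $F$ is $m\times m$. Take $\rho$ so close to $1$ that $F$ is interior, and put $M=\max_\Gamma\|F\|$.

**The resolvent.** The function $R(\zeta)=q(\zeta)(\zeta I-A)^{-1}$ is exterior, and $R(\infty)=I$. On $\Gamma$ we have the double-layer positivity of Delyon and Delyon [6]:

$$
D:=R+R^*\ge0 .
$$

Indeed, if $v=(\zeta I-A)w$ with $\|w\|=1$, then (2) gives

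$$
v^*D(\zeta)v=2\operatorname{Re}\bigl(\overline{q(\zeta)}(\zeta-w^*Aw)\bigr)\ge0 .
$$

For an $n\times m$ matrix $X$ with columns $x_i$ and an interior $m\times m$ function $G=(g_{ij})$, put

$$
X\cdot G=\int_\Gamma RXG\,d\omega .
$$

By Cauchy's formula, the $j$th column of $X\cdot G$ is $\sum_i g_{ij}(A)x_i$. Hence

$$
(X\cdot G)\cdot H=X\cdot(GH),
$$

and $X\mapsto X\cdot F$ is the block matrix $F^{\mathsf T}(A)$ acting on the stacked columns of $X$. Let $\gamma$ be its norm. Since $\|F^{\mathsf T}(z)\|=\|F(z)\|$ and $F$ is arbitrary, it suffices to prove $\gamma\le2M$ and let $\rho\to1$.

Assume $\gamma>0$ and choose a pair of singular vectors $X,Y$. Thus $|X|=|Y|=1$ and

$$
X\cdot F=\gamma Y,\qquad
\langle Z\cdot F,Y\rangle=\gamma\langle Z,X\rangle\quad\text{for all }Z. \tag{6}
$$

We compare the $L^2$ norms of three real-analytic functions on $\Gamma$:

$$
P=X^*DX,\qquad Q=Y^*DY,\qquad S=Y^*RX .
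$$

For interior $H$, the Cauchy–Schwarz inequality gives

$$
|\langle X\cdot H,Y\rangle|=\Bigl|\int\operatorname{tr}(SH)\,d\omega\Bigr|\le\|S\|_2\|H\|_2 . \tag{7}
$$

Taking $H=F$ shows that $\|S\|_2>0$.

**Step 1: $P$ and $Q$ control $S$.** We have $Y^*DX=S+T^*$, where $T=X^*RY$. Both $S$ and $T$ are exterior, so (3) gives

$$
\int\operatorname{tr}(ST)\,d\omega=\operatorname{tr}(Y^*XX^*Y)\ge0 .
$$

Hence $\|S\|_2\le\|Y^*DX\|_2$. With $a=D^{1/2}X$ and $b=D^{1/2}Y$, we have pointwise

$$
|Y^*DX|^2=\langle aa^*,bb^*\rangle\le|aa^*|\,|bb^*|=|a^*a|\,|b^*b|=|P|\,|Q| .
$$

Integrating gives

$$
0<\|S\|_2^2\le\|P\|_2\|Q\|_2 . \tag{8}
$$

**Step 2: $S$ controls $P$ and $Q$.** Write $P=G-u$ as in Lemma 2. The function $X^*RXu$ is exterior and vanishes at $\infty$, so its integral is zero. As $P$ is Hermitian,

$$
\|P\|_2^2=2\operatorname{Re}\int\operatorname{tr}(X^*RX\,P)\,d\omega
=2\operatorname{Re}\langle X\cdot G,X\rangle .
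$$

Now use (6), (7), the pointwise bound $|GF|\le M|G|$, and Lemma 2:

$$
\gamma\|P\|_2^2=2\operatorname{Re}\langle X\cdot(GF),Y\rangle\le2M\|S\|_2\|P\|_2 .
$$

In the same way, if $\widetilde G$ is the interior function that Lemma 2 assigns to $Q$, then

$$
\gamma\|Q\|_2^2=2\gamma\operatorname{Re}\langle Y\cdot\widetilde G,Y\rangle
=2\operatorname{Re}\langle X\cdot(F\widetilde G),Y\rangle\le2M\|S\|_2\|Q\|_2 .
$$

So $\gamma\|P\|_2$ and $\gamma\|Q\|_2$ are both at most $2M\|S\|_2$. By (8),

$$
\gamma^2\|S\|_2^2\le\gamma^2\|P\|_2\|Q\|_2\le4M^2\|S\|_2^2 ,
$$

and therefore $\gamma\le2M$. This proves Theorem B, and with it Theorem A. ∎

## 5. Complement: the size bound for every constant

This section is not used above. The following statement is a consequence of [1, Proposition 2.1 and Theorem 5.3], where it is obtained by varying an extremal function. We prove it instead with two standard algebraic devices: the "lurking isometry" argument and Redheffer's linear fractional transformation.

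**Proposition 3.** *Let $A\in M_n(\mathbb C)$ and $C\ge1$. If $\|F(A)\|>C\max_{W(A)}\|F\|$ for some matrix polynomial $F$, then the same holds for an $s\times r$ matrix polynomial with $r+s\le n$.*

*Proof.* The column formula for $X\cdot G$ makes sense for any rectangular $G$ holomorphic near $W$. After transposing and scaling $F$, we may assume that $\|F\|<1$ on $W$ and that $Y=X\cdot F$ satisfies $|Y|>C|X|$ for some $X$.

Split $XX^*-YY^*$ into its positive and negative parts:

$$
XX^*-YY^*=X_1X_1^*-Y_1Y_1^* .
$$

Here $X_1$ has $r$ columns and $Y_1$ has $s$ columns, where $r$ and $s$ count the positive and negative eigenvalues. Thus $r+s\le n$. Taking the trace over the positive spectral subspace gives $|X_1|\le|X|$. Taking the full trace then gives

$$
|Y_1|^2-|X_1|^2=|Y|^2-|X|^2>(C^2-1)|X_1|^2,
$$

so $|Y_1|>C|X_1|$.

Since $XX^*+Y_1Y_1^*=YY^*+X_1X_1^*$, polar decomposition gives a contraction $U$ with

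$$
\begin{pmatrix}X&Y_1\end{pmatrix}=\begin{pmatrix}Y&X_1\end{pmatrix}U,
\qquad U=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
$$

The first block equation reads $X\cdot(I-Fa)=X_1c$. Substituting into the second gives

$$
Y_1=X_1\cdot F_1,\qquad F_1=d+c(I-Fa)^{-1}Fb .
$$

As $Y_1\ne0$, both $r$ and $s$ are positive.

At a point of $W$, take a row vector $\xi$ and put $\eta=\xi c(I-Fa)^{-1}$. Then $(\eta F,\xi)U=(\eta,\xi F_1)$, so

$$
\|\xi F_1\|^2\le\|\xi\|^2+\|\eta F\|^2-\|\eta\|^2\le\|\xi\|^2 .
$$

Thus the $s\times r$ function $F_1^{\mathsf T}$ has norm at most $1$ on $W$, while $\|F_1^{\mathsf T}(A)\|>C$. The Neumann series for $(I-Fa)^{-1}$ converges uniformly near $W$. A sufficiently long partial sum gives the required polynomial. ∎
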